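# On the planarity of Jacobi diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected trivalent diagrams modulo AS and IHX govern the first non-trivial finite type invariants of Brunnian links, and over $\mathbb Q$ they are conjecturally spanned by planar diagrams. We show that this fails over $\mathbb Z$. Diagrams with a cycle of length at most four generate in degrees up to 8, but in degree 9 they generate a subgroup of index two, which contains every planar diagram. For diagrams with legs of ten colors, planarity fails even over $\mathbb Q$. Both results come from one weight system, obtained by taking residues of the divisor of genus 10 curves that lie on K3 surfaces.

## 1 Introduction

Let $J_0(m)\supset J_1(m)\supset\cdots$ be the Goussarov–Vassiliev filtration for $m$-component links, with graded quotients $\bar J_k(m)$; see Bar-Natan [2]. If $L$ is an $(n+1)$-component Brunnian link and $U$ is the unlink, then $L-U$ lies in $J_{2n}(n+1)$ by a theorem of Habiro [12]. The classes of these differences generate the *Brunnian part* $\operatorname{Br}(\bar J_{2n}(n+1))$. Habiro and Meilhan [13] constructed a homomorphism
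$$h_n\colon \mathcal A^c_{n-1}(\emptyset)\longrightarrow \operatorname{Br}(\bar J_{2n}(n+1)),$$
and proved that for $n\ge3$ it is surjective, and bijective over $\mathbb Q$. Here $\mathcal A^c_n(\emptyset)$ is the $\mathbb Z$-module of connected trivalent diagrams with $2n$ vertices, modulo the AS and IHX relations.

One would therefore like to know which diagrams are needed to generate $\mathcal A^c_n(\emptyset)$. Over $\mathbb Q$, planar diagrams suffice in the degrees covered by the computations of Chmutov, Duzhin and Kaishev [5] and Kneissler [15]. It has been conjectured that they always do; see [5] and [6, Chapter 7].

This paper disproves two versions of that conjecture. The first is the integral version, which is the one relevant to $h_n$.

Call a diagram *short* if it has a cycle of length at most 4. A planar graph with 18 vertices and no such cycle has at most $\frac53(18-2)<27$ edges. Hence every planar trivalent diagram with 18 vertices is short.

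Take the 1-skeleton of the cube and choose a spanning tree. Insert a vertex in each of the five remaining edges, and join these five vertices to the five vertices of a new pentagon. Let $K$ be the resulting trivalent graph on 18 vertices, with any vertex orientation.

**Theorem 1.1.** *For $n\le 8$, the module $\mathcal A^c_n(\emptyset)$ is generated by short diagrams. The quotient of $\mathcal A^c_9(\emptyset)$ by the short diagrams is $\mathbb Z/2$, generated by $K$. In particular, $K$ is not an integral linear combination of planar diagrams.*

The second is the rational version for diagrams with legs. Let $\mathcal B_k(m)$ be the $\mathbb Q$-vector space of open unitrivalent diagrams of degree $k$ with $m$ colors. It receives the degree $k$ part of the Kontsevich integral of $m$-component string links. We call such a diagram *planar* if its underlying abstract graph is planar, with no condition on the position of the legs.

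**Theorem 1.2.** *For every odd $j\ge1$, planar diagrams do not span $\mathcal B_{9+10j}(10)$. More precisely, there is a linear form on this space that vanishes on all planar diagrams and is non-zero on a connected diagram with ten loops.*

Both theorems follow from the next one. The term *twisted weight system* is defined in Section 2.1.

**Theorem 1.3.** *There is a non-zero twisted weight system of degree 9 which vanishes on all short diagrams.*

We prove Theorem 1.3 in Section 2. In Section 3 we compute this weight system explicitly and deduce the other results. No computer calculation is used.

**Remark 1.4.** Twisted weight systems are the top-degree cycles of the graph complex for even-dimensional manifolds. That a non-zero one exists with ten loops is known from machine computations; see Brun and Willwacher [3] and Willwacher [20]. The new points are its geometric origin and its vanishing on short diagrams.

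The relation between this graph complex and the boundary of the moduli space of curves is developed by Chan, Galatius and Payne [4]. Gaberdiel and Volpato [11] extract Lie algebra invariants from degenerations of higher genus partition functions. Planarity appears in the study by Ciliberto, Harris and Miranda [7] of the Wahl map of graph curves, and in genus 10 the Wahl map degenerates exactly along the K3 divisor [9]. The treatment of legs as cohomology classes follows Moskovich and Ohtsuki [18] and Kuperberg [16].

**Remark 1.5.** These results fall short of a description of $\mathcal A^c_n(\emptyset)$ for all $n$, since all our examples have ten loops. They do not decide the rational planarity conjecture for diagrams without legs. Nor do they decide whether finite type invariants detect the orientation of knots, for which see [16].

## 2 Proof of Theorem 1.3 using the K3 divisor

### 2.1 Twisted weight systems

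A *trivalent diagram* is a trivalent graph with a cyclic order of the half-edges at each vertex. Loops and multiple edges are allowed, and all trivalent diagrams below are connected. The *degree* is half the number of vertices, so a diagram of degree $n$ has first Betti number $n+1$.

A *twisted weight system* assigns a complex number $W(\Gamma,o)$ to each trivalent diagram $\Gamma$ of a given degree with an orientation $o$ of $H_1(\Gamma;\mathbb R)$. We require that $W$ be invariant under isomorphisms, change sign with $o$, and satisfy AS and IHX. In an IHX relation, the three homology groups are identified by collapsing the middle edge.

There is a standard reformulation; see Conant and Vogtmann [8, Section 2.3] and Kuperberg and Thurston [17]. A vertex orientation of $\Gamma$, up to an even number of reversals, is the same as an orientation of $\mathbb R^{E(\Gamma)}\oplus H_1(\Gamma;\mathbb R)$. Under this correspondence, a twisted weight system becomes an isomorphism-invariant function of trivalent graphs with ordered edges, alternating in the order, such that
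$$W(\Gamma_1)+W(\Gamma_2)+W(\Gamma_3)=0. \tag{2.1}$$
Here the $\Gamma_i$ are the three splittings of an edge-ordered graph $\Gamma_0$ with one 4-valent vertex and all other vertices trivalent. In each $\Gamma_i$ the new edge comes first.

### 2.2 The weight system $W$

Let $\overline{\mathcal M}_{g,m}$ be the moduli stack of stable curves over $\mathbb C$. Write $\mathbb E$ for the Hodge bundle and $\lambda$ for its determinant. Write $\omega_{\log}$ for the line bundle of top-degree forms with logarithmic poles along the boundary $\delta$. We use the following results.

**(A)** On $\overline{\mathcal M}_g$, the bundle $\omega_{\log}$ has class $13\lambda-\delta$ (Harris and Mumford [14]). For $g\ge3$, the Picard group is freely generated by $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ (Arbarello and Cornalba [1]).

**(B)** The closure $\overline{\mathcal K}\subset\overline{\mathcal M}_{10}$ of the locus of curve sections of polarized K3 surfaces is an irreducible divisor of class
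$$7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-b\,\delta_5,\qquad b\ge6$$
(Cukierman and Ulmer [9]; Farkas and Popa [10, Theorem 1.6]).

**(C)** For $2\le h\le9$, Lefschetz pencils on general polarized K3 surfaces of genus $h$ sweep out a dense subset of $\overline{\mathcal M}_h$ (Mukai [19]). Such a pencil consists of irreducible curves, and on it $\deg\lambda=h+1$ and $\deg\delta=6h+18$ [10, Section 2].

By (A) and (B), there is a section
$$s\in H^0(\overline{\mathcal M}_{10},\ \omega_{\log}\otimes\lambda^{-6})$$
whose divisor is
$$\overline{\mathcal K}+4\delta_1+8\delta_2+11\delta_3+13\delta_4+(b-1)\delta_5. \tag{2.2}$$

Let $G$ be a stable graph of genus 10 with ordered edges, and let
$$\xi_G\colon\overline{\mathcal M}_G=\prod_v\overline{\mathcal M}_{g_v,m_v}\longrightarrow\overline{\mathcal M}_{10}$$
be the gluing map. The Poincaré residue identifies $\xi_G^*\omega_{\log}$ with the bundle $\omega_{\log}$ of $\overline{\mathcal M}_G$. This identification is alternating in the order of the edges.

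Taking residues of differentials at the nodes gives an exact sequence
$$0\to\bigoplus_v\mathbb E_v\to\xi_G^*\mathbb E\to H_1(G;\mathbb Z)\otimes\mathcal O\to0.$$
The square of $\det H_1(G;\mathbb Z)$ is canonically $\mathbb Z$. Hence $s$ restricts to a well-defined section $s_G$ of $\omega_{\log}\otimes\lambda^{-6}$ on $\overline{\mathcal M}_G$.

If all vertices have genus 0, then $s_G$ is simply a logarithmic top form. Its residues along the boundary are the forms $s_{G'}$, where $G'$ is obtained by splitting a vertex of $G$. Indeed, collapsing the new edge identifies $H_1(G';\mathbb Z)$ with $H_1(G;\mathbb Z)$, so the two trivializations of $\lambda^2$ agree.

For a trivalent graph $\Gamma$ of degree 9, the space $\overline{\mathcal M}_\Gamma$ is a point, and we set
$$W(\Gamma)=s_\Gamma\in\mathbb C .$$
For $\Gamma_0$ as in (2.1), $s_{\Gamma_0}$ is a logarithmic 1-form on $\overline{\mathcal M}_{0,4}\cong\mathbb P^1$ with residues $W(\Gamma_1)$, $W(\Gamma_2)$ and $W(\Gamma_3)$. The residue theorem gives (2.1), so $W$ is a twisted weight system.

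### 2.3 Vanishing on short diagrams

For marked points $i$ and $j$, let $\delta_{ij}$ be the boundary divisor on which these two points lie alone on a rational tail. Orders of vanishing of forms are measured as sections of $\omega_{\log}$.

**Lemma 2.1.** *Let $\ell\ge2$, and let $\eta$ be a logarithmic top form on $\overline{\mathcal M}_{0,\ell+2}$, with marked points $p,q,1,\dots,\ell$. If $\eta$ vanishes to order at least $\ell$ along $\delta_{pq}$, then $\eta=0$.*

*Proof.* For $\ell=2$, the bundle $\omega_{\log}$ has degree 1 on $\mathbb P^1$, and the claim follows.

Let $\ell\ge3$. By induction, the residue of $\eta$ along $\delta_{ij}$ vanishes for all $i,j\in\{1,\dots,\ell\}$. Choose coordinates with $z_p=0$, $z_q=\infty$ and $z_1=1$, and write
$$\eta=f\,\frac{dz_2}{z_2}\wedge\dots\wedge\frac{dz_\ell}{z_\ell}.$$
The function $f$ has no pole along any $z_i=z_j$, so it is a Laurent polynomial. Since $\eta$ is logarithmic, $f$ has no pole along $z_i=0$ or $z_i=\infty$. Thus $f$ is constant.

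Near the generic point of $\delta_{pq}$, put $z_i=1+tu_i$ with $u_2=1$. Then $\eta$ is a unit times
$$f\,t^{\ell-1}\,\frac{dt}{t}\wedge du_3\wedge\dots\wedge du_\ell .$$
This vanishes to order $\ell$ only if $f=0$. ∎

**Proposition 2.2.** *$W$ vanishes on short diagrams.*

*Proof.* Let $\Gamma$ have a cycle of length $\ell\le4$. If $\ell=1$, the corresponding stable curve lies on $\delta_1$, where $s$ vanishes.

If $\ell\ge2$, collapse all edges of the cycle but one. This gives a graph $G$ with $\overline{\mathcal M}_G=\overline{\mathcal M}_{0,\ell+2}$. Let $p$ and $q$ be the ends of the remaining edge. Then $\xi_G$ maps $\delta_{pq}$ into $\delta_1$, so by (2.2) the form $s_G$ vanishes there to order at least 4. Lemma 2.1 gives $s_G=0$, and $W(\Gamma)$ is an iterated residue of $s_G$. ∎

### 2.4 Non-vanishing

It remains to exclude the possibility that $\overline{\mathcal K}$ contains all curves with rational components.

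For $h\ge1$, let $V_{h,m}$ be the space of sections of $\omega_{\log}\otimes\lambda^{-6}$ on $\overline{\mathcal M}_{h,m}$ that vanish along the divisor $\delta_0$ of curves with a non-separating node. Taking the residue along $\delta_{ij}\cong\overline{\mathcal M}_{h,m-1}$ maps $V_{h,m}$ to $V_{h,m-1}$.

**Lemma 2.3.**

(1) *If $2\le h\le9$ and $2m<5h+29$, then $V_{h,m}=0$.*

(2) *If $m\le16$, then $V_{1,m}=0$.*

*Proof.* Let $\sigma\in V_{h,m}$. By induction on $m$, we may assume that all its residues along the $\delta_{ij}$ vanish.

(1) Let $\mathcal C\to\mathcal U$ be the universal curve over the open substack $\mathcal U\subset\overline{\mathcal M}_h$ of irreducible curves. In the fiber power $\mathcal C^m$, consider the open set on which all $m$ points are smooth points of the fiber and at most one pair of them coincides. This is also an open substack of $\overline{\mathcal M}_{h,m}$. On it, by (A),
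$$\omega_{\log}=\lambda^{13}(-\delta_0)\otimes\omega_{\mathcal C/\mathcal U}^{\boxtimes m}\Bigl(\sum\delta_{ij}\Bigr).$$
Thus $\sigma$ is a section of $\lambda^7(-2\delta_0)\otimes\omega_{\mathcal C/\mathcal U}^{\boxtimes m}$ there.

The complement of this open set has codimension at least 2. Moreover $\mathcal C^m$ is normal, being a local complete intersection that is smooth in codimension 1. So $\sigma$ extends to $\mathcal C^m$ and defines a section of
$$\lambda^7(-2\delta_0)\otimes\mathbb E^{\otimes m} \tag{2.3}$$
on $\mathcal U$.

Now restrict to a pencil as in (C), on a polarized K3 surface $(S,L)$. Its total space is a divisor of class $L\boxtimes\mathcal O(1)$ in $S\times\mathbb P^1$. Adjunction and $H^1(S,\mathcal O_S)=0$ give
$$0\to\mathcal O\to H^0(S,L)\otimes\mathcal O(1)\to\mathbb E\to0,$$
where the first map is given by the two sections spanning the pencil. Hence $\mathbb E\cong\mathcal O(2)\oplus\mathcal O(1)^{h-1}$. Every summand of (2.3) therefore has degree at most
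$$7(h+1)-2(6h+18)+2m=2m-5h-29<0 .$$
So $\sigma$ vanishes on these pencils, and by (C) it is zero.

(2) Argue in the same way over the base $\overline{\mathcal M}_{1,1}$, with $m-1$ further points. There $\omega_{\log}=\lambda^2$ and $\mathbb E=\lambda$, so $\sigma$ is a section of $\lambda^{m-5}(-\delta_0)$. This is a cusp form for $SL_2(\mathbb Z)$ of weight $m-5<12$, hence zero. ∎

**Proposition 2.4.** *$W$ is not zero.*

*Proof.* For $0\le h\le9$, let $s_h=s_G$, where $G$ has one vertex of genus $h$ and $10-h$ loops. This is a section on $\overline{\mathcal M}_{h,20-2h}$. Since $\delta_0$ does not occur in (2.2), we have $s_9\ne0$.

We show that $s_h\ne0$ implies $s_{h-1}\ne0$. If $s_{h-1}=0$, then $s_h\in V_{h,20-2h}$. For $h\ge2$ this space is zero by Lemma 2.3(1), because $40-4h<5h+29$.

Suppose then that $s_1\in V_{1,18}$. Its residue along $\delta_{ij}$ lies in $V_{1,17}$. Since $V_{1,16}=0$, that residue has no poles along diagonals.

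Fix a smooth elliptic curve $E$. Over $E$, the section $s_1$ is given by a translation-invariant meromorphic function $F(z_1,\dots,z_{18})$ on $E^{18}$. Its poles are simple and lie on the diagonals $z_i=z_j$. Its residues are holomorphic, so they are constants $c_{ij}=-c_{ji}$. With $\zeta$ the Weierstrass function, it follows that
$$F=\sum_{i<j}c_{ij}\,\zeta(z_i-z_j)+(\text{an affine function}),$$
because the difference of $F$ and the sum is entire and has periodic derivatives.

Let $p,q$ be the two ends of one of the nine loops. The divisor $\delta_{pq}$ maps into $\delta_1$, so (2.2) gives $F=O((z_p-z_q)^3)$. Thus $c_{pq}=0$, and $\partial F/\partial z_p$ vanishes on $z_p=z_q$. But
$$\frac{\partial F}{\partial z_p}=-\sum_{j\ne p,q}c_{pj}\,\wp(z_p-z_j)+\text{constant},$$
so $c_{pj}=0$ for all $j$. Every marked point is an end of a loop, so $F$ has no poles. It is then constant, hence zero. As $E$ was arbitrary, $s_1=0$. This proves the claim for $h=1$.

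Thus $s_0$ is a non-zero logarithmic top form on $\overline{\mathcal M}_{0,20}$. A positive-dimensional product of spaces $\overline{\mathcal M}_{0,m}$ is a smooth projective rational variety, so it has no holomorphic top form. A non-zero logarithmic top form on it therefore has a non-zero residue along some boundary divisor. Repeating this, we reach a trivalent graph $\Gamma$ with $W(\Gamma)\ne0$. ∎

Propositions 2.2 and 2.4 prove Theorem 1.3.

## 3 Trivalent diagrams modulo short diagrams

### 3.1 Reduction to pentagons

Let $C$ be a cycle of length $\ell$ in a trivalent diagram, with its vertices oriented coherently along $C$. We use the following consequence of the IHX relation at an edge of $C$.

$(*)$ *Exchanging two consecutive edges leaving $C$ changes the diagram by plus or minus a diagram with a cycle of length $\ell-1$.*

**Lemma 3.1.** *Using AS and IHX, every trivalent diagram of degree at most 9 can be written as an integral combination of diagrams with a cycle of length at most 5.*

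*Proof.* A trivalent graph with no cycle of length at most 6 has at least $1+3+6+12=22$ vertices. So we may assume that a shortest cycle $C$ of $\Gamma$ is a hexagon.

The edges leaving $C$ end at six distinct vertices $x_i$, each of which has two neighbors outside $C$. There are at most 12 vertices outside $C$. Hence the closed neighborhoods in $\Gamma\setminus C$ of some $x_i$ and $x_j$ meet, and $x_i,x_j$ are joined outside $C$ by a path with at most three vertices.

By $(*)$, we may make the two corresponding edges consecutive on $C$, modulo diagrams with a pentagon. The resulting diagram has a cycle of length at most 5. ∎

### 3.2 Diagrams with a pentagon

In this subsection $n\le9$, and $w$ is one of the following.

(a) The projection of $\mathcal A_n^c(\emptyset)$ onto its quotient by the short diagrams.

(b) A twisted weight system of degree $n$ that vanishes on short diagrams.

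**Proposition 3.2.** *If $n\le8$, then $w=0$. If $n=9$, every value of $w$ is an integral multiple of $w(K)$, and in case (a) we have $2w(K)=0$.*

*Proof.* By Lemma 3.1, it suffices to consider a diagram $\Gamma$ with a pentagon $C$ and $w(\Gamma)\ne0$.

**The complement of $C$.** By $(*)$, no reordering of the edges leaving $C$ produces a short diagram. These edges therefore end at five distinct, pairwise non-adjacent vertices $x_1,\dots,x_5$ outside $C$.

In $\Gamma\setminus C$, the $x_i$ are bivalent and all other vertices are trivalent. Each component of $\Gamma\setminus C$ thus has a trivalent vertex. Since it has no cycle of length at most 4, it has at least $1+3+3=7$ vertices. There are at most 13 vertices in all, so $\Gamma\setminus C$ is connected. Erasing the $x_i$ gives a trivalent diagram $\Gamma'$ with first Betti number $n-4$.

**A multilinear form.** Conversely, let $\Gamma'$ be any trivalent diagram with this Betti number, and let $e_1,\dots,e_5$ be oriented edges of $\Gamma'$. Insert a vertex $x_i$ in $e_i$ and join it to the $i$th vertex of an oriented pentagon $C$. Orient each new vertex by the order (incoming, outgoing, connecting edge). Call the result $\Gamma=\Gamma'[e_1,\dots,e_5]$.

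In case (b), fix an orientation $o'$ of $H_1(\Gamma';\mathbb R)$. Orient $H_1(\Gamma;\mathbb R)$ using $o'$, the orientation of $C$, and a fixed orientation of the last term of
$$0\to H_1(\Gamma')\oplus H_1(C)\to H_1(\Gamma)\to\Bigl\{a\in\mathbb Z^5:\sum a_i=0\Bigr\}\to0, \tag{3.1}$$
where $a_i$ is the coefficient of the $i$th connecting edge. In both cases, put
$$\Phi(e_1,\dots,e_5)=w(\Gamma'[e_1,\dots,e_5]).$$

If two of the $x_i$ lie on the same edge, then $\Phi=0$ whatever their order on it, since $(*)$ produces a square. By AS, $\Phi$ changes sign when some $e_i$ is reversed. By IHX, it vanishes when $e_i$ is replaced by the sum of the three edges leaving a vertex of $\Gamma'$. Thus $\Phi$ is a multilinear form on $H^1(\Gamma';\mathbb Z)$.

**The form is alternating.** In case (a), $\Phi$ is symmetric by $(*)$. Reflecting the pentagon reverses five vertex orientations, so $\Phi=-\Phi$. Hence $2\Phi=0$, and $\Phi$ is also antisymmetric.

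In case (b), exchanging two labels reverses the orientation of the last term of (3.1). So $(*)$ shows that $\Phi$ is antisymmetric.

In both cases $\Phi$ vanishes when two arguments are the same edge, and edges generate $H^1(\Gamma';\mathbb Z)$. Therefore $\Phi$ factors through $\Lambda^5H^1(\Gamma';\mathbb Z)$. This group is zero if $n\le8$, which proves the first assertion.

**The case $n=9$.** Now $H^1(\Gamma';\mathbb Z)$ has rank 5, so
$$w(\Gamma'[e_1,\dots,e_5])=\det\nolimits_{o'}(e_1,\dots,e_5)\;u(\Gamma') \tag{3.2}$$
for some $u(\Gamma')$. In case (a) the sign of the determinant is immaterial. In case (b), $u(\Gamma')$ does not depend on $o'$.

The function $u$ satisfies AS and IHX, as one sees by taking the $e_i$ outside a spanning tree that contains the middle edge. It vanishes if $\Gamma'$ has a cycle of length at most 3. Indeed, take the $e_i$ outside a spanning tree that contains all but one edge of that cycle. Then the determinant is $\pm1$ and $\Gamma'[e_1,\dots,e_5]$ is short.

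The only trivalent graphs on 8 vertices with no cycle of length at most 3 are the cube and the Möbius ladder. Exchanging two consecutive edges leaving a face of the cube gives the Möbius ladder. By $(*)$, the values of $u$ on these two graphs agree up to sign. Finally, $u(\text{cube})=\pm w(K)$ by (3.2). So every value of $w$ is an integral multiple of $w(K)$. In case (a), $2\Phi=0$ gives $2w(K)=0$. ∎

It follows that the weight system of Theorem 1.3 is unique up to scale and is non-zero on $K$. We normalize it so that $W(K)=\pm1$. It is then integer-valued.

### 3.3 Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* By Proposition 3.2 in case (a), the quotient by short diagrams vanishes for $n\le8$. For $n=9$ it is generated by $K$, and $2K=0$ in it.

The reduction of $W$ modulo 2 does not depend on the orientation of $H_1$. It therefore defines a homomorphism $\mathcal A^c_9(\emptyset)\to\mathbb Z/2$. This homomorphism kills the short diagrams and sends $K$ to 1. ∎

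*Proof of Theorem 1.2.* We define a function $\widehat W$ on open diagrams $D$ of degree $9+10j$. Set $\widehat W(D)=0$ unless $D$ is connected, has $j$ legs of each color, and has no two legs attached at the same vertex.

In the remaining case, erasing the legs gives a trivalent diagram $\Gamma$ of degree 9. Each leg determines an oriented edge of $\Gamma$ through the cyclic order at its vertex, and hence a class in $H^1(\Gamma;\mathbb Z)$. Choose an orientation $o$ of $H_1(\Gamma;\mathbb R)$. Let $\Delta_o$ be the multilinear form, symmetric in each of ten groups of $j$ variables, obtained by polarizing
$$(y_1,\dots,y_{10})\longmapsto\det\nolimits_o(y_1,\dots,y_{10})^j,\qquad y_i\in H^1(\Gamma;\mathbb Q).$$
Insert the classes of the legs of color $i$ in the $i$th group, and set
$$\widehat W(D)=W(\Gamma,o)\,\Delta_o(\text{legs of }D).$$
Since $j$ is odd, this does not depend on $o$.

The AS relation is clear. For an IHX relation, count how many of its four outer edges are legs.

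- If there are none, it is an IHX relation for $\Gamma$, which $W$ satisfies.
- If there is one, it says that the three edges leaving a vertex of $\Gamma$ sum to zero in $H^1(\Gamma)$.
- If there are two, one term has two legs at a vertex and is sent to zero. The other two differ by the order of two legs on an edge, so they cancel.
- If there are more, every term has two legs at a vertex.

Thus $\widehat W$ is a linear form on $\mathcal B_{9+10j}(10)$.

If $D$ is planar, then $\Gamma$ is planar, hence short, and $\widehat W(D)=0$. On the other hand, attach $j$ legs of color $i$ to the $i$th edge outside a spanning tree of $K$. The value of $\widehat W$ on this diagram is $\pm1$. ∎

### 3.4 The Brunnian part of $\bar J_{20}(11)$

**Corollary 3.3.** *For $3\le n\le9$, the group $\operatorname{Br}(\bar J_{2n}(n+1))$ is generated by the images under $h_n$ of short diagrams. For $n=10$, these images generate a subgroup of index at most 2, and exactly one of the following holds.*

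(1) *The index is 2. In particular, the images of planar diagrams do not generate $\operatorname{Br}(\bar J_{20}(11))$.*

(2) *The index is 1, and the kernel of $h_{10}$ contains an element of order 2. In particular, $\mathcal A^c_9(\emptyset)$ has torsion.*

*Proof.* The statements on generation and on the index follow from Theorem 1.1 and the surjectivity of $h_n$.

Since $h_{10}\otimes\mathbb Q$ is injective and $\mathcal A^c_9(\emptyset)$ is finitely generated, the kernel of $h_{10}$ is finite. If the index is 1, this kernel maps onto the group $\mathbb Z/2$ of Theorem 1.1, so it has even order. ∎

We do not know which alternative occurs.
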